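\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sys}{sys}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}}

\numberwithin{equation}{section}

\begin{document}

\title[Masur's criterion fails for WP rays: a short proof]{A short proof that Masur's criterion fails for Weil-Petersson geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brock and Modami found Weil-Petersson geodesic rays which are recurrent in moduli space, stay in no compact subset of it, and have minimal, filling, non-uniquely ergodic ending laminations. We give a short proof of their theorem from convexity of length-functions, non-refraction and the Baire category theorem. The proof applies to every surface of complexity at least two.
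\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The long-term behavior of a Teichm\"uller geodesic ray is governed by its vertical foliation. For the Weil-Petersson (WP) metric, the corresponding object is the \emph{ending lamination} of Brock, Masur and Minsky \cite{bmm1}, which is assembled from limits of the curves that become short along the ray. In either metric, a ray is \emph{recurrent} if its projection to moduli space meets some compact set at arbitrarily large times. One would like to know what recurrence says about the lamination.

This paper gives a new proof of the following theorem. It is due to Brock and Modami \cite[Theorem 1.1]{brockmodami}, who carry out their construction on the five-punctured sphere and on closed surfaces.

\begin{thm}\label{thm:main}
Let $S$ be an orientable surface of genus $g$ with $n$ punctures, where $3g-3+n\geq 2$. Then $\Teich(S)$ contains infinite WP geodesic rays $r$ such that
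\begin{enumerate}
\item the ending lamination of $r$ is minimal, filling and not uniquely ergodic;
\item $r$ is recurrent;
\item no compact subset of moduli space contains the projection of $r$.
\end{enumerate}
\end{thm}

The bound on $3g-3+n$ is needed, since minimal laminations on the once-punctured torus and the four-punctured sphere are uniquely ergodic. For Teichm\"uller rays, properties (1) and (2) exclude each other: this is Masur's criterion \cite{masurcriterion}.

Recurrent WP rays with non-uniquely ergodic laminations are already mentioned in the introduction of \cite{bmm1}, where they are attributed to Brock. The proof in \cite{brockmodami} starts from the laminations of Leininger, Lenzhen and Rafi \cite{llr} and estimates their subsurface projections. It then transfers these estimates to the ray by means of the pants graph, stability of hierarchy paths \cite{bmm2}, and the geodesic limit theorem and twisting estimates of \cite{modami}. Brock, Leininger, Modami and Rafi \cite{blmr1,blmr2} later gave further examples, building on the same methods.

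None of these tools is used here. We work in the fixed locus $F\subseteq\Teich(S)$ of a finite group, chosen so that $F$ has complex dimension two. There are two steps. In \S\ref{sec:nue} we show that a Baire generic limit of pairs of disjoint symmetric multi-curves fills $S$, and that its length is not bounded along any ray from the base point that stays in a thick part. If the two entries of the limit differ, they are two measures on one lamination. In \S\ref{sec:recur} we show that a ray in $F$ can pass from one short orbit of curves to the next only by crossing the thick part. This gives recurrence with no estimate on the lamination.

\begin{remark}
Several ideas come from earlier work. Perturbing disjoint curves in turn is Gabai's method for producing non-uniquely ergodic laminations \cite[\S 9]{gabai}. We put it in Baire category form, which also yields (3). Brock and Modami remark at the end of their introduction that, on the five-punctured sphere and the twice-punctured torus, a filling ending lamination forces recurrence, as a consequence of \cite{brockmasur} and the geodesic limit theorem. They also use orbifold covers to lift laminations to higher genus. Our contribution is a direct proof of the two-dimensional recurrence statement, together with the observation that it suffices for all surfaces once the ray itself is kept in $F$. Removing Dehn twists before taking a limit of geodesics, as in Lemma \ref{lem:cross}, goes back to Wolpert \cite{wolcompl}. The construction of a ray as a limit of finite rays, and the identification of its ending lamination, follow standard lines; compare \cite[\S 2]{bmm1} and \cite[\S 8]{modami}.

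Our laminations are not explicit, and we do not reprove the auxiliary results of \cite{brockmodami} on subsurface coefficients.
\end{remark}

\section{Background}

\subsection{Curves and laminations}
General references for this subsection are \cite{buser,primer,flp}. We write $S_{g,n}$ for the orientable surface of genus $g$ with $n$ punctures. A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves, and a \emph{multi-curve} is a set of disjoint curves. The space of measured laminations is $\ML(S)$, and $|\mu|$ is the support of $\mu\in\ML(S)$. The intersection number $i(\mu,\nu)$ and the hyperbolic length $\ell_\mu(Y)$, for $Y\in\Teich(S)$, are jointly continuous.

\heading{Filling laminations:} We say that $\mu$ \emph{fills} if $i(\mu,\gamma)>0$ for every curve $\gamma$. In that case $|\mu|$ is minimal and filling, and every nonzero $\eta\in\ML(S)$ with $i(\mu,\eta)=0$ has $|\eta|=|\mu|$. Suppose instead that $\mu\neq0$ does not fill. Then its closed leaves, together with the non-peripheral boundary curves of the subsurfaces filled by its other minimal components, form a nonempty multi-curve $\partial\mu$. This multi-curve satisfies $i(\mu,\partial\mu)=0$ and is preserved by every mapping class that preserves $\mu$.

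\heading{Dehn twists:} For a multi-curve $\alpha$, let $T_\alpha$ be the product of the positive Dehn twists about its components. If $\delta$ is a multi-curve, then
\begin{equation}\label{eq:twist}
\frac1j\,T_\alpha^{\,j}(\delta)\longrightarrow\sum_{a\in\alpha}i(a,\delta)\,a\quad\text{in $\ML(S)$ as $j\to\infty$};
\end{equation}
see \cite[Proposition 3.4]{primer}.

\heading{Lengths:} By the collar lemma, two distinct curves of length at most $1$ on a hyperbolic surface are disjoint. Moreover, for each $L$ there is a constant $C_L$ such that
\begin{equation}\label{eq:collar}
i(\mu,\gamma)\leq C_L\,\ell_\mu(Y)\quad\text{whenever $\gamma$ is a curve with $\ell_\gamma(Y)\leq L$}.
\end{equation}
On a given surface only finitely many curves have length at most $L$. Let $\sys(Y)$ be the length of a shortest curve on $Y$. By Mumford's theorem, a subset of $\Teich(S)$ projects into a compact subset of moduli space exactly when $\sys$ has a positive lower bound on it. Finally, if $i(\mu,\eta)+i(\nu,\eta)>0$ for all nonzero $\eta\in\ML(S)$, then $\ell_\mu+\ell_\nu$ is a proper function on $\Teich(S)$ \cite{kerckhoff,thurston2}. In particular,
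\begin{equation}\label{eq:proper}
\ell_\mu+\ell_\gamma\ \text{ is proper when $\mu$ fills and $\gamma$ is a curve}.
\end{equation}

\subsection{The Weil-Petersson metric}\label{subsec:wp}
The WP metric is a Riemannian metric on $\Teich(S)$, invariant under the mapping class group $\Mod(S)$. We need three of its basic properties.

\heading{Convexity:} The length of a curve is strictly convex along every WP geodesic \cite{wolnielsen}. By continuity, $\ell_\mu$ is convex for every $\mu\in\ML(S)$.

\heading{The completion:} The metric completion $\overline{\Teich(S)}$ is the augmented Teichm\"uller space \cite{masurwp}. It is the union of strata $\mathcal S(\sigma)$, where $\mathcal S(\sigma)$ consists of the surfaces on which exactly the multi-curve $\sigma$ is pinched, and $\mathcal S(\emptyset)=\Teich(S)$. Convergence to a point of $\mathcal S(\sigma)$ means convergence of the Fenchel-Nielsen coordinates of a pants decomposition containing $\sigma$, with no condition on the twists about $\sigma$. The completion is $\CAT(0)$ \cite{wolcompl,yamada}. Hence any two points $Y,Z$ are joined by a unique geodesic $[Y,Z]$, and its midpoint depends continuously on $Y$ and $Z$.

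\heading{Non-refraction:} If $Y\in\mathcal S(\sigma)$ and $Z\in\mathcal S(\tau)$, then the interior of $[Y,Z]$ lies in $\mathcal S(\sigma\cap\tau)$ \cite{dw,wolcompl}. In particular, it lies in $\Teich(S)$ when $\sigma$ and $\tau$ have no curve in common.

\medskip
A \emph{ray} is a unit speed geodesic $r:[0,T)\to\Teich(S)$, with $T\leq\infty$, that cannot be prolonged. It leaves every compact subset of $\Teich(S)$. A \emph{pinching curve} of $r$ is a curve whose length tends to $0$ as $t\to T$. A ray of finite length converges to a point outside $\Teich(S)$, so it has a pinching curve. Any sequence of rays $r_j$ from a fixed point has a subsequence whose initial vectors converge to that of a ray $r$. Along this subsequence, for each $t$ in the domain of $r$, the point $r_j(t)$ is eventually defined and tends to $r(t)$. We call $r$ a \emph{limit} of the $r_j$.

\heading{Ending laminations:} Every $Y\in\Teich(S)$ has a pants decomposition by curves of length at most the Bers constant $L_S$. The curves of such decompositions are the \emph{Bers curves} of $Y$. An \emph{ending measure} of a ray $r$ is a measured lamination whose projective class is a limit of distinct Bers curves of points of $r$. The \emph{ending lamination} of $r$ is the union of its pinching curves and the supports of its ending measures \cite{bmm1}.

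\subsection{Symmetric surfaces}\label{subsec:sym}
Let $G$ be a finite group of orientation-preserving isometries of some hyperbolic metric on $S$. Let $O=S/G$ be the quotient orbifold, and let $O^\circ$ be $O$ with its cone points removed. We call $G$ \emph{admissible} if $O^\circ$ is $S_{0,5}$ or $S_{1,2}$, that is, if a pants decomposition of $O^\circ$ has two curves.

The trivial group is admissible on $S_{0,5}$ and $S_{1,2}$. For $g\geq2$, take a homomorphism $\pi_1(S_{1,2})\to\mathbb Z/g$ sending the loops about the two punctures to $1$ and $-1$. The associated cover is $S_{g,2}$, and its deck group fixes both punctures. Filling in punctures, we obtain an admissible group on each of $S_{g,2}$, $S_{g,1}$ and the closed surface $S_{g,0}$.

Until the end of the proof of Theorem \ref{thm:main} we fix an admissible group $G$. Let $F\subseteq\Teich(S)$ be its fixed locus, a closed, totally geodesic submanifold. By a \emph{$G$-curve} we mean a multi-curve that is a single $G$-orbit. A \emph{pair} $(\alpha,\beta)$ will always consist of two distinct, disjoint $G$-curves. If $\alpha$ is a $G$-curve, then $T_\alpha$ commutes with $G$, so it preserves $F$ and permutes the $G$-curves. For $Y\in F$ we write $\ell_\alpha(Y)$ for the common length of the components of $\alpha$.

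The locus $F$ is the Teichm\"uller space of $O$, and we use the following standard consequences of this identification; see \cite{mh} and \cite[Chapter 13]{thurstonnotes}. When $G$ is trivial they are familiar facts about $S_{0,5}$ and $S_{1,2}$.

\begin{itemize}
\item[(F1)] Every $G$-curve belongs to a pair. If $(\alpha,\beta)$ is a pair, then every other $G$-curve crosses $\alpha$ or $\beta$, and some $G$-curve crosses $\alpha$ and is disjoint from $\beta$.
\item[(F2)] There are finitely many pairs up to the normalizer of $G$ in $\Mod(S)$.
\item[(F3)] A pair $(\alpha,\beta)$ gives Fenchel-Nielsen coordinates $(\ell_\alpha,\theta_\alpha,\ell_\beta,\theta_\beta)$ on $F$, ranging over $(\mathbb R_{>0}\times\mathbb R)^2$. The twist $T_\alpha$ adds $1$ to $\theta_\alpha$ and fixes the other coordinates. If $\ell_\alpha\to0$ along a sequence in $F$ while $(\ell_\beta,\theta_\beta)$ converges in $\mathbb R_{>0}\times\mathbb R$, then the sequence converges to a point of $\mathcal S(\alpha)$. The same holds with $\alpha$ and $\beta$ exchanged.
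\end{itemize}

Let us recall the reasons. A curve of $O^\circ$ is represented by a unique simple closed geodesic of $O$, unless it bounds a disk with just two cone points of order two, when it collapses to a geodesic arc joining them. These geodesics and arcs are precisely the images of the geodesic $G$-curves. So $G$-curves correspond bijectively to curves of $O^\circ$, and pairs correspond to ordered pants decompositions. This gives (F1). It also gives (F2), because a finite index subgroup of $\Mod(O^\circ)$ lifts to the normalizer of $G$. For (F3), cut $Y/G$ along the images of $\alpha$ and $\beta$. Each piece is a pair of pants whose ends are geodesics, cusps or cone points of fixed order. Its metric is determined by its boundary lengths, and varies continuously with them even as they tend to $0$. Thus the components of $Y\setminus\alpha$ depend only on $(\ell_\alpha,\ell_\beta,\theta_\beta)$, and they converge to hyperbolic surfaces with cusps along $\alpha$ as $\ell_\alpha\to0$.

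If a curve has length at most $1$ on $Y\in F$, then so do its $G$-translates. The collar lemma and (F1) therefore give one more fact.
\begin{itemize}
\item[(F4)] For $Y\in F$, the curves of length at most $1$ make up at most two $G$-curves. If there are two, they form a pair.
\end{itemize}

\section{Generic non-uniquely ergodic laminations}\label{sec:nue}

Fix any base point $X\in F$, and identify the compact space $\PML(S)$ with $\{\mu\in\ML(S):\ell_\mu(X)=1\}$. For a $G$-curve $\alpha$, let $\bar\alpha\in\PML(S)$ be $\alpha$ with equal weights on its components. Set
\[
D=\{(\bar\alpha,\bar\beta):(\alpha,\beta)\text{ is a pair}\},\qquad \Omega=\overline D\subseteq\PML(S)\times\PML(S).
\]
By continuity, if $(\mu,\nu)\in\Omega$ then $\mu$ and $\nu$ are $G$-invariant and $i(\mu,\nu)=0$.

For $k\in\mathbb N$, let $B_k$ be the set of $\mu\in\PML(S)$ for which there is a ray from $X$ along which $\ell_\mu\leq1$ and $\sys\geq1/k$. These are the laminations that we must avoid in order to obtain part (3) of Theorem \ref{thm:main}.

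\begin{prop}\label{prop:nue}
There is a point $(\mu,\nu)\in\Omega$ such that $\mu$ fills, $\mu\neq\nu$, and $\mu$ lies in no $B_k$. In particular, $|\mu|=|\nu|$ is minimal, filling and not uniquely ergodic.
\end{prop}

\begin{lem}\label{lem:thick}
Each $B_k$ is closed and contains no weighted multi-curve.
\end{lem}

\begin{proof}
If $\mu_j\in B_k$ and $\mu_j\to\mu$, then $\ell_\mu\leq 1$ and $\sys\geq1/k$ along any limit of the corresponding rays. So $B_k$ is closed.

If $B_k$ contains a weighted multi-curve, then some curve $\gamma$ has bounded length along a ray $r$ on which $\sys\geq1/k$. This ray has no pinching curve, so it is infinite. The bounded convex function $\ell_\gamma(r(t))$ has a limit $c$ as $t\to\infty$. By Mumford's theorem there are $t_j\to\infty$ and $\varphi_j\in\Mod(S)$ such that the vectors $\varphi_j(r'(t_j))$ converge to a unit tangent vector $v$ at some $Y\in\Teich(S)$. The curves $\varphi_j(\gamma)$ have bounded length on $Y$, so along a subsequence they all equal one curve $\delta$. For all small $s$ we then have
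\[
\ell_\delta(\exp_Y(sv))=\lim_{j\to\infty}\ell_\gamma(r(t_j+s))=c,
\]
which contradicts strict convexity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nue}]
For $k\in\mathbb N$ and for each $G$-curve $\gamma$, consider the sets
\[
V_k=\{(\mu,\nu)\in\Omega:\mu\notin B_k\},\qquad
U_\gamma=\{(\mu,\nu)\in\Omega:i(\mu,\gamma)+i(\nu,\gamma)>0\}.
\]
By Lemma \ref{lem:thick}, $V_k$ is open in $\Omega$ and contains $D$, so it is dense.

The set $U_\gamma$ is open as well. To see that it is dense, let $(\bar\alpha,\bar\beta)\in D\setminus U_\gamma$. By (F1), $\gamma$ is $\alpha$ or $\beta$, and by symmetry we may take $\gamma=\alpha$. Choose a $G$-curve $\delta$ that crosses $\alpha$ and is disjoint from $\beta$, and put $\delta_j=T_\alpha^{\,j}(\delta)$. Each $\delta_j$ is again a $G$-curve that crosses $\alpha$ and is disjoint from $\beta$, so $(\bar\delta_j,\bar\beta)\in U_\gamma$. By $G$-invariance, $i(a,\delta)$ is the same positive number for all $a\in\alpha$. Thus \eqref{eq:twist} gives $\bar\delta_j\to\bar\alpha$, and $U_\gamma$ is dense.

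By the Baire category theorem, the intersection of all the $V_k$ and $U_\gamma$ is dense in $\Omega$. It therefore contains a point $(\mu,\nu)$ of the set $\{\mu\neq\nu\}$, which is open and contains $D$. Since $i(\mu,\nu)=0$, the sum $\omega=\mu+\nu$ is a $G$-invariant measured lamination, and it has positive intersection number with every $G$-curve. If $\omega$ did not fill, any $G$-orbit in the multi-curve $\partial\omega$ would be a $G$-curve violating this. So $\omega$ fills. Hence $|\mu|=|\nu|=|\omega|$, and $\mu$ fills too. The measures $\mu$ and $\nu$ are distinct points of $\PML(S)$, so they are not proportional.
\end{proof}

\section{Recurrence of symmetric geodesics}\label{sec:recur}

\begin{thm}\label{thm:recur}
There is an $\epsilon>0$ with the following property. If $r:[0,\infty)\to F$ is a ray along which the length of every curve tends to infinity, then $\sys(r(t))\geq\epsilon$ for arbitrarily large $t$.
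\end{thm}

The constant comes from the next lemma, which concerns a segment along which $\alpha$ ceases to be short and $\beta$ begins to be short.

\begin{lem}\label{lem:cross}
There is an $\epsilon\in(0,1)$ with the following property. If $(\alpha,\beta)$ is a pair and $Y,Z\in F$ satisfy
\[
\ell_\alpha(Y)\leq1=\ell_\beta(Y),\qquad \ell_\beta(Z)\leq1=\ell_\alpha(Z),
\]
then $\sys\geq\epsilon$ at some point of $[Y,Z]$.
\end{lem}

\begin{proof}
Otherwise there are such segments $[Y_j,Z_j]$ on which the maximum of $\sys$ tends to $0$. By (F2), after applying mapping classes and passing to a subsequence, we may assume that the pair $(\alpha,\beta)$ does not depend on $j$. By (F4),
\[
\ell_\alpha(Y_j)=\sys(Y_j)\to0,\qquad \ell_\beta(Z_j)=\sys(Z_j)\to0.
\]
Apply a power of $T_\beta$ to the $j$th segment to arrange that $\theta_\beta(Y_j)\in[0,1]$. Then apply a power of $T_\alpha$, which does not change $\theta_\beta$, to arrange that $\theta_\alpha(Z_j)\in[0,1]$. By (F3), along a subsequence we have
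\[
Y_j\to Y_\infty\in\mathcal S(\alpha),\qquad Z_j\to Z_\infty\in\mathcal S(\beta).
\]
Since $\alpha$ and $\beta$ have no curve in common, non-refraction places the midpoint $W$ of $[Y_\infty,Z_\infty]$ in $\Teich(S)$. The midpoints of the segments $[Y_j,Z_j]$ converge to $W$, so their systoles tend to $\sys(W)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recur}]
Take $\epsilon$ from Lemma \ref{lem:cross}. Given $t_0\geq0$, we look for $t\geq t_0$ with $\sys(r(t))\geq\epsilon$. We may assume that $\sys(r(t))<1$ for all $t\geq t_0$.

For a $G$-curve $\gamma$, let $I_\gamma=\{t\geq0:\ell_\gamma(r(t))\leq1\}$. By convexity and the hypothesis on $r$, this is a compact interval or is empty. By (F4), one or two of these intervals contain $t_0$. Among them let $I_\alpha$ have the largest right endpoint, and call that endpoint $b$. Then $\ell_\alpha(r(b))=1$. Since $\sys(r(b))<1$, (F4) gives a pair $(\alpha,\beta)$ with $\ell_\beta(r(b))<1$.

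The interval $I_\beta$ extends beyond $b$, so by the choice of $\alpha$ it does not contain $t_0$. Its left endpoint $a$ therefore lies in $(t_0,b)\subset I_\alpha$, and $\ell_\beta(r(a))=1$. Lemma \ref{lem:cross}, applied to $Y=r(a)$ and $Z=r(b)$, gives the required time in $[a,b]$.
\end{proof}

The next lemma makes no use of the group $G$.

\begin{lem}\label{lem:ending}
Suppose that $\mu$ fills and that $\ell_\mu$ is bounded along a ray $r$. Then $r$ is infinite, the length of every curve tends to infinity along $r$, and the ending lamination of $r$ is $|\mu|$.
\end{lem}

\begin{proof}
The ray leaves every compact subset of $\Teich(S)$, so by \eqref{eq:proper} the length of every curve tends to infinity. In particular $r$ has no pinching curve, and so it is infinite. It also follows that infinitely many distinct Bers curves occur along $r$, so $r$ has an ending measure.

Let $\eta$ be any ending measure. Up to scale, $\eta=\lim\gamma_j/\ell_{\gamma_j}(r(0))$ for distinct Bers curves $\gamma_j$. The denominators tend to infinity, while $i(\mu,\gamma_j)$ is bounded by \eqref{eq:collar}. Hence $i(\mu,\eta)=0$, and so $|\eta|=|\mu|$.
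\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Surfaces with an admissible group.} Take $(\mu,\nu)$ from Proposition \ref{prop:nue}, and choose $G$-curves $\alpha_j$ with $\bar\alpha_j\to\mu$. By (F1) and (F3), the closure of $F$ contains a point $W_j\in\mathcal S(\alpha_j)$. The group $G$ fixes $X$ and $W_j$, so it fixes $[X,W_j]$ pointwise. By non-refraction, $[X,W_j]\setminus\{W_j\}$ is thus a ray $r_j$ in $F$. Along $r_j$ the convex function $\ell_{\bar\alpha_j}$ starts at $1$ and tends to $0$, so it is at most $1$.

Let $r$ be a limit of the $r_j$. It is a ray from $X$ in $F$, and $\ell_\mu\leq1$ along it. By Lemma \ref{lem:ending}, $r$ is infinite and has ending lamination $|\mu|$, which proves (1). The same lemma shows that Theorem \ref{thm:recur} applies to $r$, which proves (2). Since $\mu$ lies in no $B_k$, the infimum of $\sys$ along $r$ is $0$, which proves (3).

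By \S\ref{subsec:sym}, this settles $S_{0,5}$ and all the cases with $n\leq2$. These include every surface treated in \cite{brockmodami}.

\medskip
\noindent\emph{The remaining punctured surfaces.} Let $n\geq3$ and $S\neq S_{0,5}$. We first find a finite orbifold cover $S\to O$, not necessarily regular, with $O^\circ=S_{0,5}$. We use the following case of \cite[Proposition 5.2]{eks}. Suppose that five partitions of $d\geq2$ have $3d+2-2g$ parts in total, and that one of them is $(d)$. Then they are the local degrees, over five given points, of a degree $d$ branched cover $S_{g,0}\to S^2$ that is unbranched elsewhere.

Let $m$ be the least integer with $m\geq\max\{0,5-n\}$ for which $d=(2g-2+n+m)/3$ is an integer. Then $m\leq4$, and $d\geq2$ because $S\neq S_{0,5}$. We claim that
\[
n\leq 4d+1\ \text{ if } m=0,\qquad n\leq(5-m)d\ \text{ if } m\geq1.
\]
For $m\leq2$ this follows from $n\leq3d+2-m$. If $m=3$, then $n\leq4\leq2d$. If $m=4$, then $n=3$ and $g\geq1$, so $d\geq3$. Since also $n\geq5-m$, we can choose $m$ partitions equal to $(d)$ and $5-m$ further partitions with $n$ parts in total, one of the latter being $(d)$ if $m=0$. Take the resulting branched cover, and delete the last $5-m$ points and their $n$ preimages. What remains is an orbifold cover $S\to O$, where $O$ is a sphere with $m$ cone points of order $d$ and $5-m$ punctures.

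Let $\widehat S\to S\to O$ be the regular cover given by the intersection of the conjugates of $\pi_1(S)$ in the orbifold fundamental group of $O$. Its deck group $G$ is admissible on $\widehat S$, and $S=\widehat S/H$ for a subgroup $H\leq G$ acting freely. Lifting metrics identifies $\Teich(S)$ with the fixed locus of $H$ in $\Teich(\widehat S)$, and multiplies the WP metric by a constant. This locus contains $F$. So the ray $r$ constructed above for $\widehat S$ is, after rescaling time, an infinite ray in $\Teich(S)$.

Passing to $\widehat S$ changes the length of a shortest closed geodesic by a factor of at most $|H|$, so (2) and (3) hold for $S$. The $G$-invariant measures $\mu$ and $\nu$ descend to non-proportional measures on one lamination of $S$. These fill $S$, since a curve missing them would lift to one missing $\mu$. The first of them has bounded length along $r$, so Lemma \ref{lem:ending} gives (1).
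\end{proof}

\end{document}
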